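\documentclass[amsmath,amssymb,aps,twocolumn,pre]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Which signals survive the death of linear response in continuous time random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A continuous time random walk (CTRW) with divergent mean waiting time gradually stops
responding to a periodic force, but keeps responding to some other signals. Both effects
are known for special models. Here we determine when the linear response dies for a CTRW
on an arbitrary finite network with state-dependent waiting times. For arbitrary waiting
time densities, we prove that the response to a harmonic force dies if and only if the mean
waiting time diverges, and we find the exact asymptotics of its lock-in amplitude. We then
classify all bounded signals. Suppose that the waiting time tail is pinched between two
power laws with exponents in $(0,1)$, and that at least two traps at different positions
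compete. Under a mild integrability condition, the response dies if and only if the running
time average of the signal tends to zero. This criterion depends neither on the network nor
on the exponents, and it needs no regular variation. For a common waiting time density,
the tail condition is also necessary for the criterion to hold. As a consequence, a
stationary random signal of zero mean is lost precisely when it is ergodic in the mean.
\end{abstract}
\maketitle

\section{Introduction}

Continuous time random walks (CTRW) with broadly distributed waiting times are a standard
description of dispersive transport, glassy trapping and subdiffusion
\cite{MW,Bouchaud,Metzler}. When the mean waiting time diverges, the walk ages and its jumps
become ever rarer. Its response to a periodic force then fades away. This death of linear
response was found by Barbi, Bologna and Grigolini for a two-state process \cite{Barbi} and
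by Sokolov and Klafter for free subdiffusion \cite{Sokolov}. Both works use a single
power-law waiting time density (WTD); see also Refs.~\cite{Heinsalu,Magdziarz,Shushin}.

Goychuk \cite{Goychuk} allowed an arbitrary WTD in a multistate model that is fully decoupled:
all states share one WTD, and the next state does not depend on the present one. He obtained
the stationary response at finite mean waiting time from the fluctuation-dissipation theorem
(FDT), derived a generalized Cole-Cole law, and showed that the response vanishes when the
mean is sent to infinity. Two-state processes with two different WTDs had been treated for
finite means in Ref.~\cite{GH04}.

Not every signal is lost. The response to a step survives \cite{Barbi}. Aquino
\textit{et al.} \cite{Aquino} showed that an aging two-state process with a power-law WTD
stays correlated with a two-state renewal signal whose own mean waiting time diverges, but
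not with one whose mean is finite. These results concern particular systems and particular
signals. To our knowledge, no criterion has been given that decides for a general CTRW and a
general signal whether the response dies.

We give such criteria below. Theorem 1 extends the no-response theorem of
Ref.~\cite{Goychuk} to every finite network with arbitrary state-dependent WTDs. It is proved
for the driven process itself, without the FDT. Theorem 2 passes from periodic signals to
all bounded signals, and Theorem 3 shows that its tail condition cannot be weakened. The proofs
are in the Appendices.

\section{Theory and Model}

At thermal equilibrium, the FDT expresses the linear response through the stationary
autocorrelation function \cite{Kubo}. A CTRW with divergent mean waiting time never
equilibrates, so we compute its response from the driven dynamics. Let a force
$\varepsilon f(t)$ act on the coordinate $x$ for $t\ge0$. The signal $f$ is any measurable
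function with $|f|\le1$. The linear response is
\begin{equation}\label{Rdef}
R(t)=\frac{\partial\langle x(t)\rangle}{\partial\varepsilon}\Big|_{\varepsilon=0}
=\int_0^t\chi(t,t')f(t')\,dt'.
\end{equation}
We say that the response to $f$ \emph{dies} if $R(t)\to0$ as $t\to\infty$. Throughout, a tilde
denotes the Laplace transform and $\ast$ denotes convolution in time.

\subsection{CTRW model}

There are $N$ states with positions $x_i$, not all equal. A sojourn in state $i$ has the WTD
$\psi_i$ and the survival probability $\Phi_i(t)=\int_t^\infty\psi_i(\tau)d\tau$. It ends with
an event, at which the particle moves to state $k$ with probability $T_{ki}(F)$. Here $F$ is
the force at that instant. The choice $k=i$ is allowed, so the force can also change the escape
rates.

The matrix $\mathbf T(F)$ depends smoothly on $F$, and $\mathbf T=\mathbf T(0)$ is irreducible
with stationary vector $\bm\pi$. We require that a static force produce Boltzmann weights,
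$\pi_i(F)\propto\pi_ie^{\beta Fx_i}$ with $\beta=1/k_BT$. Glauber jump rules on any connected
graph have this property, but detailed balance is not needed. For
$\mathbf T'=d\mathbf T/dF|_{F=0}$ and $\bm\Pi={\rm diag}(\pi_i)$, differentiation gives
\begin{equation}\label{Tprime}
\mathbf 1^\top\mathbf T'=0,\qquad
\mathbf T'\bm\pi=\beta(\mathbf I-\mathbf T)\bm\Pi\mathbf x .
\end{equation}
We characterize the waiting times of the whole network by
\begin{equation}
\psi=\sum_i\pi_i\psi_i,\quad \Phi=\sum_i\pi_i\Phi_i,\quad m(t)=\int_0^t\Phi(\tau)d\tau .
\end{equation}
The mean waiting time is $\langle\tau\rangle=m(\infty)$. It diverges as soon as one of the
$\psi_i$ has an infinite mean.

The first sojourn begins at $t=0$, in a state with an arbitrary distribution $\mathbf p_0$.
Let $\bm\Psi={\rm diag}(\psi_i)$ and $\bm\Phi={\rm diag}(\Phi_i)$. The arrival fluxes
$\mathbf a$ and the populations $\mathbf p$ obey
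\begin{equation}
\mathbf a=\mathbf p_0\delta(t)+\mathbf T(\varepsilon f(t))\,(\bm\Psi\ast\mathbf a),\qquad
\mathbf p=\bm\Phi\ast\mathbf a .
\end{equation}
The iterative solution converges geometrically on every finite time interval and can be
differentiated termwise in $\varepsilon$. Introduce the unperturbed renewal matrix, propagator
and exit flux,
\begin{equation}
\mathbf G=\sum_{n\ge0}(\mathbf T\bm\Psi)^{\ast n},\quad
\mathbf P=\bm\Phi\ast\mathbf G,\quad
\mathbf j=\bm\Psi\ast\mathbf G\,\mathbf p_0 .
\end{equation}
The first-order change of $\mathbf a$ is $\mathbf G\ast(f\,\mathbf T'\mathbf j)$. Therefore
\begin{equation}\label{chi}
\chi(t,t')=\mathbf d(t-t')\,\mathbf j(t'),\qquad
\mathbf d(t)=\mathbf x^\top\mathbf P(t)\mathbf T' .
\end{equation}
The row vector $\mathbf d$ measures how long a biased jump is remembered.

The model of Ref.~\cite{Goychuk} is the case $T_{ki}=\pi_k$, $\psi_i=\psi$. There
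Eq.~(\ref{chi}) becomes $\chi_0\Phi(t-t')$ times the event rate at $t'$, a formula known from
Refs.~\cite{Barbi,Allegrini}. Here
$\chi_0=\beta[\sum_i\pi_ix_i^2-(\sum_i\pi_ix_i)^2]$.

\subsection{Periodic signals}

For $f(t)=\cos\Omega t$, define the lock-in amplitude with averaging time $t$,
\begin{equation}
A(\Omega,t)=\frac2t\int_0^\infty e^{-t'/t+i\Omega t'}R(t')\,dt'.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \textit{Let the $\psi_i$ be arbitrary probability
densities.}

\textit{(a) If $\langle\tau\rangle=\infty$, the response to every bounded periodic signal of
zero mean dies. The same holds for every bounded signal whose spectrum omits a neighborhood of
zero frequency.}

\textit{(b) For every $\Omega>0$ and $t\to\infty$,}
\begin{equation}\label{lockin}
A(\Omega,t)=\frac{g(\Omega)+o(1)}{\tilde\Phi(1/t)},\qquad
g(\Omega)=\tilde{\mathbf d}(-i\Omega)\bm\pi ,
\end{equation}
\textit{and ${\rm Im}\,g(\Omega)>0$.}

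\textit{Hence, at each frequency, the response to $\cos\Omega t$ dies if and only if
$\langle\tau\rangle=\infty$.}
\medskip

The proof is in Appendix~\ref{appA}. For finite mean, Eq.~(\ref{lockin}) gives the stationary
susceptibility $g(\Omega)/\langle\tau\rangle$. In the decoupled model this equals
$\chi_0\tilde\Phi(-i\Omega)/\langle\tau\rangle$, which contains the generalized Cole-Cole law of
Ref.~\cite{Goychuk}.

For infinite mean, note that $\tilde\Phi(1/t)$ lies between $(1-1/e)m(t)$ and $m(t)$. The
amplitude thus decays as $1/m(t)$ on every network. This gives the known law $t^{\alpha-1}$ for
$\Phi\sim t^{-\alpha}$, and the decay can be arbitrarily slow for other tails.

\subsection{Arbitrary signals}

We call the tail \emph{pinched} if there are constants $0<\alpha_1\le\alpha_2<1$ and $C$ such
that
\begin{equation}\label{pinch}
C^{-1}\lambda^{\alpha_1}\le\frac{\Phi(t)}{\Phi(\lambda t)}\le C\lambda^{\alpha_2}
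\quad\text{for all } t,\lambda\ge1 .
\end{equation}
This is the usual condition on the Matuszewska indices \cite{BGT}, and it implies
$\langle\tau\rangle=\infty$. It includes all regularly varying tails with exponent in $(0,1)$,
log-periodic tails, and tails whose effective exponent wanders within $[\alpha_1,\alpha_2]$.
Only the total tail $\Phi$ is constrained, so individual states may have light or irregular
tails. Denote the running mean of the signal by
\begin{equation}
\bar f(t)=\frac1t\int_0^tf(t')\,dt'.
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \textit{Let the tail be pinched, and let all
$\psi_i\in L^\nu$ for some $\nu>1$. Then $R(t)$ is bounded uniformly in $t$ and in the signal,
and the following holds.}

\textit{(a) If $\bar f(t)\to0$, the response dies.}

\textit{(b) Suppose that two states at different positions both satisfy
$\liminf_{t\to\infty}\Phi_i(t)/\Phi(t)>0$. Then}
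\begin{equation}\label{crit}
R(t)\to0\quad\Longleftrightarrow\quad\bar f(t)\to0 .
\end{equation}

\textit{(c) Suppose instead that there is a position $x_\star$ such that $\Phi_i/\Phi\to0$ whenever
$x_i\ne x_\star$. Then the response to every bounded signal dies.}
\medskip

The proof is in Appendix~\ref{appB}. The integrability condition admits all bounded densities
and all Mittag-Leffler densities. Part (c) describes traps at a single position that outlast
all others, and it shows why (b) needs two competing traps.

The right-hand side of (\ref{crit}) contains no property of the system. By linearity, two
signals evoke asymptotically equal responses exactly when their running means merge. For
example, the response to $\cos([\ln(1+t)]^\gamma)$, $\gamma>0$, dies if and only if $\gamma>1$.
Log-periodic driving therefore marks the border between life and death for all systems covered
by (b).

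In the decoupled model with a smooth power-law WTD, (\ref{crit}) could be deduced from the
Dynkin-Lamperti law of the last renewal time \cite{Feller} and Wiener's Tauberian theorem. That
route is closed here. Under (\ref{pinch}) there need be no scaling limit, and the event rate need
not have power-law asymptotics even for regularly varying tails \cite{GL,CD}.

\subsection{Necessity of the tail condition}

\noindent\textbf{Theorem 3.} \textit{Let all states share one WTD, and let $\mathbf T$ be
aperiodic. If the tail is not pinched, there is a bounded signal for which exactly one of the two
limits in (\ref{crit}) holds.}
\medskip

The proof is in Appendix~\ref{appC}. For a common WTD in $L^\nu$ on any such network, the
criterion (\ref{crit}) is thus valid \emph{if and only if} the tail is pinched.

The criterion fails in opposite ways at the two ends of the range. For $\Phi\sim1/t$, the case
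associated with ideal $1/f$ noise \cite{Aquino}, periodic signals are lost by Theorem 1. Yet a
train of pulses with vanishing duty cycle can evoke the full static response again and again.
For $\Phi\sim1/\ln t$, the response can die although the signal is on for at least half of the
elapsed time, at arbitrarily late times.

\subsection{Random signals}

Assume the conditions of Theorem 2(b). Let $f$ be a bounded random signal independent of the
walker, and apply (\ref{crit}) to each realization.

If $f$ is stationary with zero mean and covariance $K_f$, then $\bar f(t)$ converges almost
surely by Birkhoff's theorem. Its limit has variance
$\lim_{t\to\infty}t^{-1}\int_0^tK_f(\tau)d\tau$. Hence the response dies almost surely if and only
if this limit is zero, which is Slutsky's condition for ergodicity in the mean \cite{Papoulis}.
Reference~\cite{Goychuk} applied that condition to the system. Here it decides the fate of the
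signal, and arbitrarily slow decay of $K_f$ does not save the response.

If $f$ is a symmetric two-state renewal signal with power-law waiting times of exponent in
$(0,1)$, then $\bar f(t)$ converges in distribution to Lamperti's law, which has no atoms
\cite{Lamperti,Godreche}. The probability that $\bar f(t)\to0$ is therefore zero, and the response
survives almost surely. This extends the survival found in Ref.~\cite{Aquino} from averages in a
two-state system to almost every realization of the signal and to general networks.

\section{Discussion and Conclusions}

The death of the periodic response requires no decoupling, no common WTD and no power law. It is
equivalent to a divergent mean waiting time. For pinched tails and competing traps, what
survives is determined by the running mean of the signal alone. This strengthens the experimental test proposed in Ref.~\cite{Goychuk}. Within
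the present class of models, a harmonic response that persists at a single frequency excludes a
divergent mean waiting time in every state.

The proofs build on known ideas. Fourier methods for infinite-mean renewal theory go back to
Garsia and Lamperti \cite{GL}, and the separate treatment of the early events is familiar from
strong renewal theorems \cite{CD}. Renewal theory for semistable tails, which need not vary
regularly, was developed by Kevei and Terhesiu \cite{KT}. Our bound (\ref{dbound}) is a memory loss estimate of the kind that Chevyrev and
Korepanov studied for null recurrent Markov chains \cite{CK}. Averages of a bounded function along
a random walk with finite mean were compared with time averages by Bingham and Goldie \cite{BG}.

Our results have a definite scope. They concern finite networks and the first order in the
force, with the derivative in (\ref{Rdef}) taken before the long-time limit. The force acts on the
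jump probabilities, as in Refs.~\cite{Barbi,Sokolov,Aquino}. We have not treated a force that
changes the clock during a sojourn \cite{GH04,Allegrini}. The necessity of pinching is proved for
a common WTD only.

\appendix

\section{Response to periodic signals}\label{appA}

\subsection{The renewal matrix}

Put $q_i(s)=1-\tilde\psi_i(s)=s\tilde\Phi_i(s)$, $\mathbf q=(q_1,\dots,q_N)$ and
$q=\sum_i\pi_iq_i=s\tilde\Phi$. Write
$\tilde{\mathbf G}=(\mathbf I-\mathbf T\tilde{\bm\Psi})^{-1}=\mathbf B/\Delta$, where the
determinant $\Delta$ and the adjugate $\mathbf B$ are polynomials in $\mathbf q$. By
irreducibility, the adjugate of $\mathbf I-\mathbf T$ is $c_T\bm\pi\mathbf 1^\top$ with $c_T>0$.
With (\ref{Tprime}) this gives
\begin{gather}
\Delta=c_Tq+O(|\mathbf q|^2),\qquad
\mathbf B=c_T\bm\pi\mathbf 1^\top+O(|\mathbf q|),\nonumber\\
\mathbf B\mathbf T'=O(|\mathbf q|).\label{expand}
\end{gather}
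For real $s\downarrow0$ we have $0\le q_i\le q/\pi_i$, and hence
\begin{equation}\label{smalls}
\tilde{\mathbf j}(s)=\frac{\bm\pi+o(1)}{q(s)},\qquad\tilde{\mathbf G}(s)\mathbf T'=O(1).
\end{equation}
Since the $\psi_i$ are densities, for each $s_0>0$ there is $\rho<1$ with
\begin{equation}\label{rho}
|\tilde\psi_i(s)|\le\rho\quad\text{for }{\rm Re}\,s\ge0,\ |s|\ge s_0 .
\end{equation}
Thus $\tilde{\mathbf G}$, $\tilde{\mathbf j}$ and $\tilde{\mathbf d}$ extend continuously to the
imaginary axis, except for the origin.

\subsection{Proof of Theorem 1(b)}

For $f=\cos\Omega t$, Eq.~(\ref{chi}) gives
\[
2\tilde R(s-i\Omega)=\tilde{\mathbf d}(s-i\Omega)
\big[\tilde{\mathbf j}(s)+\tilde{\mathbf j}(s-2i\Omega)\big].
\]
As $s=1/t\to0$, the second term in the brackets stays bounded. Since
$A=2s\tilde R(s-i\Omega)$, Eq.~(\ref{smalls}) yields (\ref{lockin}).

For ${\rm Re}\,s\ge0$, $s\ne0$, define $\mathbf v$ by
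$\bm\Pi\mathbf v=\tilde{\mathbf G}(\mathbf I-\mathbf T)\bm\Pi\mathbf x$. By (\ref{Tprime}),
$s\tilde{\mathbf d}\bm\pi=\beta\sum_i\pi_ix_iq_iv_i$. The definition of $\mathbf v$ is equivalent to
\begin{equation}\label{veq}
\mathbf x-\mathbf v=\hat{\mathbf T}(\mathbf x-\tilde{\bm\Psi}\mathbf v),\qquad
\hat{\mathbf T}=\bm\Pi^{-1}\mathbf T\bm\Pi .
\end{equation}
The matrix $\hat{\mathbf T}$ is row-stochastic and irreducible, with stationary law $\bm\pi$. By
Jensen's inequality, $\sum_i\pi_i|x_i-v_i|^2\le\sum_i\pi_i|x_i-\tilde\psi_iv_i|^2$. Expanding the
squares gives
\begin{equation}\label{passive}
2\,{\rm Re}\big[s\tilde{\mathbf d}(s)\bm\pi\big]\ge
\beta\sum_i\pi_i\big(1-|\tilde\psi_i|^2\big)|v_i|^2 .
\end{equation}
If $\mathbf v$ vanished, (\ref{veq}) would force all $x_i$ to be equal. So the right-hand side is
positive, and $s=-i\Omega$ gives ${\rm Im}\,g(\Omega)>0$. For finite $\langle\tau\rangle$, the
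amplitude $A$ has a nonzero limit, and $R$ cannot tend to zero.

\subsection{Proof of Theorem 1(a)}

Let $\langle\tau\rangle=\infty$. We first establish three facts.

(i) \textit{For each $h>0$, the integral $\int_t^{t+h}\mathbf j$ is bounded and tends to zero.}
The events that end sojourns in state $i$ form a delayed renewal process. Its cycle length has a
density and the mean $\langle\tau\rangle/\pi_i=\infty$. The claim is then Blackwell's renewal
theorem \cite{Feller}.

(ii) \textit{The function $\mathbf d$ is bounded and tends to zero.} Start in state $k$, and let
$\sigma<\infty$ be the first time at which a sojourn in state 1 begins. Then
$P_{ik}(t)=\langle P_{i1}(t-\sigma);\sigma\le t\rangle+o(1)$. The difference
$|P_{i1}(t)-P_{i1}(t-h)|$ is at most the probability of an event in $(t-h,t]$, which tends to
zero by (i). Dominated convergence gives $P_{ik}-P_{i1}\to0$. Now use
$\mathbf 1^\top\mathbf T'=0$.

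(iii) \textit{Let $\kappa$ be a Schwartz function whose Fourier transform $\hat\kappa$ equals 1
near $\omega=0$. Then $\mathbf j-\kappa\ast\mathbf j$ and $\mathbf d-\kappa\ast\mathbf d$ are
integrable.} Here causal functions are extended by zero to $t<0$.

To prove (iii), let $\mathcal W$ be the convolution algebra $\mathbb C\delta+L^1(\mathbb R)$. By
Wiener's lemma, an element of $\mathcal W$ is invertible if its Fourier transform has no zero on
$\mathbb R\cup\{\infty\}$ \cite{Katznelson}. The function $\Delta(-i\omega)$ is the transform of an
element of $\mathcal W$. By (\ref{rho}) it vanishes only at $\omega=0$, and it tends to 1 at
infinity. Take a smooth bump $b$ with $b(0)\ne0$, supported where $\hat\kappa=1$. Then
\[
(1-\hat\kappa)\tilde{\mathbf G}(-i\omega)
=\frac{(1-\hat\kappa)\,\mathbf B\,\overline\Delta}{|\Delta|^2+|b|^2}
\]
is the transform of a matrix $\mathbf H$ over $\mathcal W$, and
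$\mathbf H\ast(\delta\mathbf I-\mathbf T\bm\Psi)=(\delta-\kappa)\mathbf I$. Convolve this identity
with $\mathbf G$, whose mass on unit intervals is bounded by (i). It follows that
$(\delta-\kappa)\ast\mathbf G=\mathbf H$ is a finite measure, which proves the claim for
$\mathbf j$.

For $\mathbf d$, write $\delta-\kappa=(\delta-\kappa)\ast(\delta-\kappa_1)$, where $\kappa_1$ is a
second such filter with $\hat\kappa_1$ supported where $\hat\kappa=1$. With the unit step $\Theta$,
we have $\mathbf P=\Theta\ast(\delta\mathbf I-\bm\Psi)\ast\mathbf G$. The function
$(\delta-\kappa)\ast\Theta$ is integrable and $(\delta-\kappa_1)\ast\mathbf G$ is a finite measure.
This proves (iii).

Now let $f$ be bounded on $\mathbb R$, with no spectrum in $(-\Omega,\Omega)$. Choose $\hat\kappa$
supported in $[-\Omega/3,\Omega/3]$, and set $\mathbf j_L=\kappa\ast\mathbf j$. By (i),
$\mathbf j_L$ is bounded, tends to zero at $+\infty$ and decays rapidly at $-\infty$. The product
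$f\mathbf j_L$ has no spectrum in $|\omega|<2\Omega/3$, so $\kappa\ast(f\mathbf j_L)=0$. Therefore
\[
R=\mathbf d\ast\big[f(\mathbf j-\mathbf j_L)\big]
+(\mathbf d-\kappa\ast\mathbf d)\ast(f\mathbf j_L).
\]
The rapid decay at $-\infty$ justifies the rearrangement. By (i)--(iii), each term is the
convolution of an integrable function with a bounded function that vanishes at infinity. Hence
$R(t)\to0$.

\section{Response to arbitrary signals}\label{appB}

We prove Theorem 2. Since $\psi_i\in L^1\cap L^\nu$, we may take $\nu\le2$, with conjugate
exponent $\nu'$. The signs $\lesssim$, $\gtrsim$ and the constant $c>0$ involve only constants of
the model. We use the rescaled functions
\[
\mathbf d_t(y)=\frac{\mathbf d(ty)}{\Phi(t)},\qquad
\mathbf j_t(y)=t\Phi(t)\,\mathbf j(ty),
\]
in terms of which
\begin{equation}\label{Rscaled}
R(t)=\int_0^1f(ty)\,\mathbf d_t(1-y)\,\mathbf j_t(y)\,dy .
\end{equation}
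The plan is to show that both factors form relatively compact families, and then to study their
limit points.

\subsection{Bounds in the Laplace domain}

Put $w(s)=\Phi(1/|s|)$. For $t\ge1$, Eq.~(\ref{pinch}) implies $m(t)\lesssim t\Phi(t)$. On the line
$s=1/t+i\omega$ it also implies
\begin{align}
w(s)&\lesssim\Phi(t)\,|ts|^{\alpha_2}\quad\text{for all }\omega,\nonumber\\
w(s)&\gtrsim\Phi(t)\,|ts|^{\alpha_1}\quad\text{for }|s|\le2 .\label{wb}
\end{align}
From $|1-e^{-s\tau}|\le2\min(1,|s|\tau)$ we get $|q_i(s)|\lesssim w(s)$ for ${\rm Re}\,s>0$.

Next, fix $\lambda$ such that $\Phi(t)\ge2\Phi(\lambda t)$ for all $t\ge1$. For $|s|\le1/\lambda$,
the density $\psi$ gives weight at least $w(s)$ to the interval
$1/\lambda<|s|\tau\le1$. On this interval ${\rm Re}(1-e^{-s\tau})\ge c|s\tau|^2$, and elsewhere
this real part is nonnegative. Hence
\begin{equation}\label{req}
{\rm Re}\,q(s)\gtrsim w(s)\quad\text{for small }|s| .
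\end{equation}
With (\ref{expand}) and (\ref{rho}), this gives $|\Delta|\gtrsim w$ and
$\|\tilde{\mathbf G}\|\lesssim1/w$ throughout ${\rm Re}\,s>0$.

Regard
$\mathbf D=s\tilde{\mathbf d}=\mathbf x^\top{\rm diag}(q_i)\mathbf B\mathbf T'/\Delta$ as a rational
function of $\mathbf q$, and write $\partial_i=\partial/\partial q_i$. By (\ref{expand}), its
numerator vanishes to second order at $\mathbf q=0$. The quotient rule then gives
\begin{equation}\label{Db}
|\mathbf D|\lesssim w,\quad|\partial_i\mathbf D|\lesssim1,\quad
|\partial_k\partial_i\mathbf D|\lesssim1/w .
\end{equation}

\subsection{The memory function}

We claim that
\begin{equation}\label{dbound}
|\mathbf d(t)|\lesssim\Phi(t).
\end{equation}
Let $\mathbf E_i$ have the Laplace transform $\partial_i\mathbf D/s$. It is the cumulative function
of a finite sum of convolution products of $\mathbf G$, $\bm\Psi$ and constant matrices. So it is
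locally bounded and continuous for $t>0$. The derivative $q_i'(s)$ is the transform of
$\tau\psi_i(\tau)$. Differentiation in $s$ gives
\begin{align}
-\tilde{\mathbf d}'&=\frac{\mathbf D}{s^2}-\sum_i\frac{\partial_i\mathbf D}{s}\,q_i',
\label{d1}\\
-\tilde{\mathbf E}_i'&=\frac{\partial_i\mathbf D}{s^2}
-\sum_k\frac{\partial_k\partial_i\mathbf D}{s}\,q_k'.\label{d2}
\end{align}

Invert (\ref{d2}) at time $t\ge1$ along the line $s=1/t+i\omega$. By (\ref{Db}),
\[
t|\mathbf E_i(t)|\lesssim\int\frac{d\omega}{|s|^2}
+\sum_k\int\frac{|q_k'(s)|}{|s|\,w(s)}\,d\omega .
\]
The first integral equals $\pi t$. Since $\tau e^{-\tau/t}\le\min(\tau,t)$, we have
$|q_k'|\lesssim m(t)\lesssim t\Phi(t)$ on this line. By (\ref{wb}), the range $|\omega|\le1$
therefore contributes at most a constant times
$t\int|s|^{-1}|ts|^{-\alpha_1}d\omega\lesssim t$. For $|\omega|>1$ we have $w\ge\Phi(1)$. By the
H\"older and Hausdorff-Young inequalities, this range contributes at most a constant times
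$\|\tau e^{-\tau/t}\psi_k\|_\nu\lesssim t$. Thus $\mathbf E_i$ is bounded.

In the time domain, (\ref{d1}) reads
\[
t\,\mathbf d(t)=\int_0^t\mathbf d(\tau)d\tau-\sum_i\big[(\tau\psi_i)\ast\mathbf E_i\big](t).
\]
The sum is $O(m(t))$. By Laplace inversion and (\ref{wb}), the first term is bounded by a constant
times $\int w|s|^{-2}d\omega\lesssim t\Phi(t)$. This proves (\ref{dbound}) for $t\ge1$. For $t<1$ it
holds because $\mathbf d$ is bounded.

The same estimates give $|\tilde{\mathbf d}'(s)|\lesssim t\Phi(t)/|s|$ on the line. Hence the
Fourier transform of $ye^{-y}\mathbf d_t(y)$ is bounded by a constant times $|1+i\omega|^{-1}$,
uniformly in $t\ge1$. These functions are then bounded in the Sobolev space $H^{1/4}$, and so they
are relatively compact in $L^2_{\rm loc}$. Moreover,
$|\mathbf d_t(y)|\lesssim\max(y^{-\alpha_2},1)$ by (\ref{dbound}). It follows that
\emph{the family $\{\mathbf d_t\}$ is relatively compact in $L^1_{\rm loc}[0,\infty)$}.

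\subsection{The flux}

Fix $\eta\in(0,1)$ and put $n=\lceil\eta/\Phi(t)\rceil$. Split $\mathbf j=\mathbf j^<+\mathbf j^>$,
where $\mathbf j^<$ counts the first $n$ events. Then $\|\mathbf j_t^<\|_1\le\eta+\Phi(t)$.

Let $S_r$ be the time of the $r$th event. From any state, any prescribed state is visited within
$N$ sojourns with probability at least some $c_0>0$. Given the past at a time $S_r\le t$, the
event $S_{r+N}>t$ therefore has probability at least $c_0\Phi(t-S_r)$. At most $N$ indices $r$
satisfy $S_r\le t<S_{r+N}$. Summing over all $r$ shows that $|\mathbf j|\ast\Phi$ is bounded. With
(\ref{dbound}), this proves the uniform bound on $R$. Summing over $r\le n$ only, and applying
Markov's inequality to the waiting times truncated at $t$, we obtain
\begin{align}
(|\mathbf j^<|\ast\Phi)(t)&\lesssim{\rm Prob}(S_{n+N}>t)\nonumber\\
&\lesssim(n+N)\,m(t)/t\lesssim\eta+\Phi(t).\label{early}
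\end{align}

The late events have the transform
$\tilde{\mathbf j}^>=\tilde{\bm\Psi}(\mathbf T\tilde{\bm\Psi})^n\tilde{\mathbf G}\mathbf p_0$.
Choose $s_0<1$ small. For $|s|\le s_0$, Eq.~(\ref{req}) shows that some state has
${\rm Re}\,q_i\gtrsim w$. For this state,
$1-|\tilde\psi_i|^2=2\,{\rm Re}\,q_i-|q_i|^2\gtrsim w$. The column sums of
$(\mathbf T|\tilde{\bm\Psi}|)^n$ are averages of products of the $|\tilde\psi_k|$ along paths of the
jump chain. Each block of $N$ steps visits state $i$ with probability at least $c_0$. Hence
$\|(\mathbf T\tilde{\bm\Psi})^n\|\lesssim e^{-cnw}$, and by (\ref{wb})
\[
\Phi(t)\,|\tilde{\mathbf j}^>(z/t)|\lesssim e^{-c\eta|z|^{\alpha_1}}
\]
for $z=1+i\omega$, $|z|\le s_0t$.

For $|z|>s_0t$ and large $t$, Eq.~(\ref{rho}) bounds the same quantity by a constant times
$\rho^{n}\sum_i|\tilde\psi_i(z/t)|^{\nu'}$. By the Hausdorff-Young inequality, its integral over
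$\omega$ is $O(t\rho^n)$. This tends to zero because $n\gtrsim\eta t^{\alpha_1}$.

Now $\Phi(t)\tilde{\mathbf j}^>(z/t)$ is the Fourier transform of $e^{-y}\mathbf j^>_t(y)$. We have
bounded it by a fixed integrable function plus a remainder that vanishes in $L^1$. By the
Arzel\`a-Ascoli theorem, \emph{every sequence $t\to\infty$ has a subsequence along which
$\mathbf j_t^>$ converges locally uniformly}. A diagonal argument with $\eta\to0$ gives a
subsequence along which $\mathbf j_t$ converges in $L^1_{\rm loc}[0,\infty)$.

\subsection{Proof of Theorem 2(a) and (c)}

By (\ref{dbound}) and (\ref{early}), replacing $\mathbf j_t$ by $\mathbf j_t^>$ in (\ref{Rscaled})
causes an error $O(\eta)+o(1)$. The remaining kernel $\mathbf d_t(1-y)\mathbf j_t^>(y)$ converges
in $L^1[0,1]$ along a subsequence of any sequence $t\to\infty$.

If $\bar f\to0$, then $\int_0^yf(ty')dy'=y\bar f(ty)\to0$ for every $y>0$. So $f(t\,\cdot)$ tends to
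zero in the weak-$\ast$ topology of $L^\infty$, and its integral against the remaining kernel tends
to zero. Thus $\limsup|R|\lesssim\eta$ for every $\eta$, which proves (a).

For (c), subtract $x_\star$ from all positions. This leaves $\mathbf d$ unchanged, because
$\mathbf 1^\top\mathbf P\mathbf T'=0$. By (\ref{smalls}), for real $z>0$,
\[
|\tilde{\mathbf d}(z/t)|\lesssim\sum_{i:\,x_i\ne x_\star}\tilde\Phi_i(z/t)=o\big(t\Phi(t)\big).
\]
Every limit point of $\mathbf d_t$ therefore has a vanishing Laplace transform. Hence
$\mathbf d_t\to0$ in $L^1[0,1]$, and again $\limsup|R|\lesssim\eta$.

\subsection{Proof of Theorem 2(b)}

Assume $R\to0$ and take any sequence $t\to\infty$. Pass to a subsequence along which $\mathbf j_t$
converges in $L^1_{\rm loc}$ and $f(t\,\cdot)$ converges weak-$\ast$ to some function $f_\infty$. It
suffices to show $f_\infty=0$, since $\bar f(t)\to\int_0^1f_\infty(y)dy$.

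Put $\varphi_t(z)=q(z/t)/\Phi(t)$. For each real $z>0$ this stays bounded away from zero and
infinity. By (\ref{smalls}),
\[
\int_0^\infty e^{-zy}\mathbf j_t(y)dy=\frac{\bm\pi+o(1)}{\varphi_t(z)} .
\]
The bound at $z/2$ makes the tails of the integral at $z$ uniformly small. It follows that
$\varphi_t\to\varphi$ and $\mathbf j_t\to\bm\pi u$, where $u\ge0$ and $\tilde u=1/\varphi$. From
(\ref{chi}),
\begin{equation}\label{lapR}
\frac{\tilde R(z/t)}{t}=\frac{\tilde{\mathbf d}(z/t)}{t\Phi(t)}
\int_0^\infty e^{-zy}f(ty)\,\mathbf j_t(y)\,dy .
\end{equation}
The left-hand side tends to zero, because $R$ is bounded and tends to zero. The integral tends to
$\bm\pi\int_0^\infty e^{-zy}f_\infty u\,dy$. The row vector in front of it is bounded by (\ref{Db}).

We next show that the product of this row vector with $\bm\pi$ stays away from zero. As
$s\downarrow0$, the vector $\mathbf v$ is bounded by (\ref{smalls}). Equation~(\ref{veq}) gives
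\[
(\mathbf I-\hat{\mathbf T})(\mathbf x-\mathbf v)
=\hat{\mathbf T}(\mathbf I-\tilde{\bm\Psi})\mathbf v\to0 .
\]
Hence $v_i-v_k\to x_i-x_k$ for all $i,k$. For each of the two competing states,
$1-\tilde\psi_i^2\ge q_i\gtrsim\Phi_i(1/s)\gtrsim w(s)$. Their positions differ, so (\ref{passive})
yields $s\tilde{\mathbf d}(s)\bm\pi\gtrsim w(s)$ for small $s$. At $s=z/t$ this is the required lower
bound. By (\ref{lapR}), the Laplace transform of $f_\infty u$ vanishes for all $z>0$. Thus
$f_\infty u=0$ almost everywhere.

It remains to show $u>0$ almost everywhere. This is related to a theorem of Hudson and Tucker
\cite{HT}, but a direct argument is short. The $\varphi_t$ are analytic and locally bounded in
${\rm Re}\,z>0$, so they converge there by Vitali's theorem. From (\ref{pinch}), (\ref{req}) and
$|q|\lesssim w$ we get $\varphi(0+)=0$ and ${\rm Re}\,\varphi(z)\gtrsim|z|^{\alpha_1}$ for
$|z|\ge1$. For $r>0$,
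\[
e^{-r\varphi(z)}=\lim\tilde\psi(z/t)^{\lfloor r/\Phi(t)\rfloor}
\]
is therefore the Laplace transform of a probability law on $[0,\infty)$. By Fourier inversion, this
law has a density $\gamma_r(y)$ that is jointly continuous in $r>0$ and $y$. From
$1/\varphi=\int_0^\infty e^{-r\varphi}dr$ we obtain $u=\int_0^\infty\gamma_r\,dr$.

Let $O$ be the set of $y>0$ such that $\gamma_r(y)>0$ for some $r$. This set is open. It is closed
under addition, since $\gamma_{r+r'}=\gamma_r\ast\gamma_{r'}$. It contains arbitrarily small numbers,
since $\gamma_r\to\delta$ as $r\to0$. Take an interval in $O$ close to zero, and shift it repeatedly
by an element of $O$ smaller than its length. This shows $O=(0,\infty)$. Continuity in $r$ now gives
$u>0$ almost everywhere, and hence $f_\infty=0$.

\section{Tails that are not pinched}\label{appC}

We prove Theorem 3. If $\langle\tau\rangle<\infty$, the signal $\cos\Omega t$ violates (\ref{crit})
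by Theorem 1. Assume from now on that $\langle\tau\rangle=\infty$.

For a common WTD, Eq.~(\ref{chi}) becomes
\[
R=\sum_{k\ge0}\sum_{r\ge1}\big(\mathbf x^\top\mathbf T^k\mathbf T'\mathbf T^{r-1}\mathbf p_0\big)\,
\psi^{\ast k}\ast\Phi\ast(f\psi^{\ast r}).
\]
By aperiodicity, $\mathbf T^k\mathbf T'$ and $\mathbf T^{r-1}\mathbf p_0-\bm\pi$ decay geometrically.
The convolution is bounded by the probability of exactly $k+r$ events up to time $t$, which tends
to zero. Hence
\[
R=\sum_{k\ge0}c_k\,\psi^{\ast k}\ast R_0+o(1),\qquad
c_k=\mathbf x^\top\mathbf T^k\mathbf T'\bm\pi .
\]
Here $R_0(t)$ is the mean of $f$ at the last event before $t$, counted as zero if there is no event.
Equation~(\ref{Tprime}) gives $\sum_kc_k=\chi_0>0$. By fact (i) of Appendix~\ref{appA},
$R_0(t)-R_0(t-h)\to0$ for each $h$. Thus
\begin{equation}\label{reduce}
R(t)=\chi_0R_0(t)+o(1).
\end{equation}
Let $U(t)$ be the mean number of sojourns begun in $[0,t]$. Wald's identity for the waiting times
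truncated at $t$ gives Erickson's bound $U(t)\le2t/m(t)$ \cite{Erickson}.

\textit{Case 1: $\liminf_{t\to\infty}t\Phi(t)/m(t)=0$.} Choose $r_k\to\infty$ with
$\theta_k=r_k\Phi(r_k)/m(r_k)\to0$, and put $t_k=r_k/\sqrt{\theta_k}$. The probability of no event in
$[t_k-r_k,t_k]$ is at most
\[
U(t_k)\Phi(r_k)\le\frac{2t_k\Phi(r_k)}{m(r_k)}=2\sqrt{\theta_k}\to0 .
\]
Pass to a subsequence with $t_{k+1}\ge2t_k$, and let $f$ be the indicator of the union of these
intervals. Since $r_k/t_k\to0$, we have $\bar f\to0$. However, $R_0(t_k)\to1$, so
$R(t_k)\to\chi_0$ by (\ref{reduce}).

\textit{Case 2: $t\Phi(t)\ge c\,m(t)$ for all $t\ge1$, with some $c\in(0,1)$.} Integrating
$m'/m\ge c/t$ gives $m(\lambda t)\ge\lambda^cm(t)$. With $m(t)\ge t\Phi(t)$, this yields the upper
inequality of (\ref{pinch}) with $\alpha_2=1-c$. So the lower inequality must fail for every
$\alpha_1>0$. Then $\liminf_{t\to\infty}\Phi(t)/\Phi(\lambda t)=1$ for every $\lambda>1$, since a
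larger value could be iterated into a power-law bound.

Choose $t_k\to\infty$ with $\Phi(kt_k)/\Phi(t_k)\to1$, and put $a_k=\sqrt k\,t_k$. The first sojourn
longer than $t_k$ begins at a time whose mean is at most $m(t_k)/\Phi(t_k)\le t_k/c$. It therefore
begins before $a_k$ with probability tending to one. Its length exceeds $kt_k$, and hence $2a_k$ for
$k\ge4$, with probability $\Phi(kt_k)/\Phi(t_k)\to1$. Thus the probability of an event in
$[a_k,2a_k]$ tends to zero.

Pass to a subsequence along which these probabilities are summable, and let $f$ be the indicator of
the union of the intervals $[a_k,2a_k]$. By the Borel-Cantelli lemma, almost surely only finitely
many events occur while $f=1$. Hence $R_0\to0$, and the response dies by (\ref{reduce}). However,
$\bar f(2a_k)\ge1/2$ for all $k$. This completes the proof.

\end{document}
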